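\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Int}{int}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\CP{\mathbb{CP}^2}
\def\p{\partial}
\def\sm{\setminus}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\ol}[1]{\overline{#1}}

\title[A converse of the spectral bound]{A converse of the spectral bound for topological plane curves}
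\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use surgery to prove a converse of Varchenko's spectral bound for topological plane curves. These are
surfaces in $\CP$ which satisfy the genus formula and are locally flat away from finitely many algebraic
singular points. The singularities may have any number of branches. For this we prove a splitting theorem for
degenerate hermitian forms over the group ring of a cyclic group.

It follows that in every prime degree $d\ge5$ the existence of a topological curve with given numbers of nodes and
cusps is decided by three linear inequalities. The maximal numbers of cusps and of tacnodes are asymptotic to
$\frac{23}{72}d^2$ and $\frac{11}{48}d^2$, and both exceed the Bogomolov--Miyaoka--Yau bounds.
\end{abstract}
\maketitle

\section{Introduction}

The existence problem for plane curves asks which collections of singularities occur on an irreducible curve
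of degree $d$. It is open already for nodes and cusps, see the survey \cite{GS}. Beyond the classical formulae,
there are two main sources of restrictions. One is the semicontinuity of the spectrum \cite{Var,St}, which allows
asymptotically at most $\frac{23}{72}d^2$ cusps. The other is the Bogomolov--Miyaoka--Yau (in short BMY) inequality.
It lowers the coefficient to $\frac5{16}$ by Hirzebruch and Ivinskis \cite{Hir,Iv}, and to
$\frac{125+\sqrt{73}}{432}$ by Langer \cite{Lan}. Restrictions of the first kind have topological proofs,
based on Levine--Tristram signatures \cite{Bor,BN2}.

This raises the question of how far topology can go. Does it also give the BMY bounds, or at least something
better than the spectrum? Greuel and Shustin \cite{GS} ask this for pseudoholomorphic curves: what is the
maximal number of cusps, and can the BMY bounds fail? We answer both questions for \emph{topological}
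curves, which are only required to be locally flat outside their singular points.
The pseudoholomorphic and the algebraic problems are not settled here.

We show that the spectral inequalities and the genus formula suffice for the existence of a topological curve,
under a rank condition and a parity condition in genus zero (Theorem~\ref{thm:main}). The rank condition
holds, for example, if the class given by Pl\"ucker's formula is at least $2d$. For nodes and cusps both extra
conditions are automatic as soon as $d\ge 39$, or $d\ge5$ is coprime to $6$. If $d$ is moreover a prime power, we
obtain the complete list of possible numbers of nodes and cusps (Theorem~\ref{thm:cusps}). We also compute, for
\emph{every} singularity type, the largest asymptotic density with which it occurs (Theorem~\ref{thm:density}).
In particular, no argument valid in the locally flat category can improve the coefficient $\frac{23}{72}$.

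Our strategy is due to Lee and Wilczy\'nski \cite{LW1,LW2}, who dealt with closed nonsingular surfaces. One
builds the surface after adding copies of $S^2\times S^2$, finds a hyperbolic summand in an equivariant
intersection form, and removes the copies by Freedman's theory. Conway, Orson and Pencovitch \cite{COP} carried this out
for discs bounded by a knot whose $d$-fold branched cover is a homology sphere, and Pencovitch \cite{Pen}
extended their approach to positive genus. For unibranch singularities with this homological property (e.g.\ cusps
alone, in degree coprime to $6$) the existence statement should be credited to these papers.

That property fails if the curve has a single node or tacnode, and it fails for a cusp in every even
degree. The links of the singular points then make the intersection form singular. The main new ingredient is a
splitting theorem which allows this (Theorem~\ref{thm:split}). It needs neither a projective module nor a
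non-degenerate form, and it is proved by strong approximation.

\bigskip

Manifolds are topological and oriented. Throughout, $d\ge2$ and $p_a=\frac12(d-1)(d-2)$.
By a \emph{root} we mean an element $\chi\neq1$ of a field $k$, of any characteristic, such that $\chi^d=1$.

\section{Hermitian forms over a cyclic group}\label{S:forms}

\subsection{Even forms and frames}
Let $\Lambda=\Z[t]/(t^d-1)$, with the involution $\ol t=t^{-1}$. For a matrix $A$ over $\Lambda$ we write
$A^*$ for its conjugate transpose, and $A(\chi)$ for the result of the substitution $t=\chi$. Fix $n\ge1$ and put
\[E=\begin{pmatrix}0&I_n\\0&0\end{pmatrix},\qquad H=E+E^*.\]

\begin{definition}
Let $A=A^*$ be an $N\times N$ matrix over a ring with involution. It is \emph{even} if $A=B+B^*$ for some $B$.
A \emph{frame} for $A$ is an $N\times 2n$ matrix $Z$ such that $Z^*AZ=H$.
\end{definition}

In this section $A=B+B^*$ is an even matrix over $\Lambda$ with the following properties.
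\begin{itemize}
\item[(H1)] $A(1)$ has a frame $Z_0$ over $\Z$.
\item[(H2)] For each root $\chi\in\C$, the matrix $A(\chi)$ has at least $n$ positive and at least $n$ negative
eigenvalues.
\item[(H3)] For each root $\chi$ in any field, $\rk A(\chi)\ge 2n+3$.
\end{itemize}
Notice that no excess of rank is assumed at $t=1$. In our application $A(1)$ has rank exactly $2n$.

\subsection{Local frames}
Let $\ell$ be a prime, $\Z_\ell$ the ring of $\ell$-adic integers, and $\Lambda_\ell=\Lambda\otimes\Z_\ell$.
We begin with a form of Hensel's lemma.

\begin{lemma}\label{lem:hensel}
Let $R$ be a direct factor of $\Lambda_\ell$ and $J$ an ideal contained in its Jacobson radical, both invariant
under the involution. Let $Z$ be a matrix over $R$ with $Z^*AZ=H+D+D^*$, where $D$ has entries in $J$. Then there
is a frame over $R$ congruent to $Z$ modulo $J$.
\end{lemma}
\begin{proof}
Put $Z_1=Z(I-HD)$. Since $H^2=I$, we get $Z_1^*AZ_1=H+D_1+D_1^*$, where
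\[D_1=D^*ED-(D+D^*)HD+D^*HDHD\]
has entries in $J^2$. We iterate this step. The powers of $J$ tend to zero $\ell$-adically and $J$ is closed, so the
process converges to the required frame.
\end{proof}

\begin{proposition}\label{prop:local}
There is a frame $Z_{(\ell)}$ for $A$ over $\Lambda_\ell$ such that $Z_{(\ell)}(1)=Z_0$.
\end{proposition}
\begin{proof}
The ring $\Lambda_\ell$ is a product of local rings, which are permuted by the involution. Let $R$ be one of
them, $k$ its (finite) residue field, and $\chi\in k$ the image of $t$. There are three cases.

(a) $\chi=1$. There is exactly one such factor. It is invariant, and the map $\Lambda_\ell\to\Z_\ell$,
$t\mapsto1$, factors through it. Let $J$ be the kernel of $R\to\Z_\ell$. The matrix
$D=Z_0^*(B-B(1))Z_0$ has entries in $J$, and $Z_0^*AZ_0=H+D+D^*$. Hence Lemma~\ref{lem:hensel} gives a frame
over $R$ which specializes to $Z_0$.

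(b) $\chi\ne1$ and $R$ is invariant. If the induced involution of $k$ is trivial, then $\chi=-1\neq1$, so $\ell$ is
odd. Thus in any case some $c\in R$ has $c+\ol c$ invertible, and after rescaling $c+\ol c=1$.
Over $k$, a non-degenerate hermitian (or, for odd $\ell$, symmetric) form of rank at least $3$ splits off a
hyperbolic plane. So by (H3) there is a frame over $k$. Lift it to a matrix $Z$ over $R$, and apply
Lemma~\ref{lem:hensel} to the maximal ideal and to $D=c(Z^*AZ-H)$.

(c) $R$ is not invariant. The product of $R$ and its conjugate is $R\times R$, with the involution exchanging the
factors. A frame over it is a pair of matrices $Z',Z''$ over $R$ with $(Z'')^TAZ'=H$. Such a pair exists,
because by (H3) the image of $A$ over $R$ has an invertible submatrix of size $2n$.
\end{proof}

\subsection{The splitting theorem}
We use the strong approximation theorem in the following form \cite[Theorem~7.12]{PR}. If $G$ is a simply
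connected, $\Q$-almost simple algebraic group and $G(\mathbb R)$ is not compact, then $G(\Q)$ is dense in
$G(\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite ad\`eles. The same density holds for vector groups. Hence
it holds for products and semidirect products of groups of these two kinds.

\begin{theorem}\label{thm:split}
An even matrix $A$ satisfying {\rm (H1)--(H3)} has a frame over $\Lambda$.
\end{theorem}
\begin{proof}
We have $\Lambda\otimes\Q=\Q\times\prod K_m$, where $K_m$ is the $m$-th cyclotomic field and $m>1$ runs over the
divisors of $d$. Fix $m$ and write $K_m^N=W_0\oplus W_1$, where $W_0$ is the radical of $A$. By (H2) and (H3),
the space $W_1$ has dimension at least $2n+3$, and both its indices of inertia are at least $n$ at each infinite place.

First, $W_1$ contains a frame. Indeed, after splitting off fewer than $n$ hyperbolic planes, we are left with a
form of dimension at least $5$ which is indefinite at each infinite place. Regarded as a quadratic form over the maximal
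real subfield of $K_m$, it is isotropic by the Hasse--Minkowski theorem, so one more plane splits off.

Let $G_m$ be the spin group of $W_1$ if $m=2$, and the special unitary group of $W_1$ if $m>2$, regarded as a group
over $\Q$. It is simply connected and $\Q$-almost simple, and its real points are not compact since $n\ge1$. The group
\[\Gamma_m=\Hom_{K_m}(W_1,W_0)\rtimes G_m\]
acts on $K_m^N$ by isometries.

We claim that $\Gamma_m(\Q_\ell)$ is transitive on the frames over $K_m\otimes\Q_\ell$. The first factor changes the
$W_0$-components of a frame arbitrarily, so it is enough to consider frames in $W_1\otimes\Q_\ell$. By Witt's theorem
any two of them differ by an isometry. (At a place which splits in $K_m$ the unitary group is a general linear
group, and this is linear algebra.) We may correct the isometry on the orthogonal complement of one frame, which
has dimension at least $3$. In this way its determinant can be made $1$. For $m=2$ its spinor norm can be made trivial
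as well, by \cite[91:6]{OM}. The isometry then comes from $G_m(\Q_\ell)$, which proves the claim.

Let $\Gamma=\prod\Gamma_m$ act on $(\Lambda\otimes\Q)^N$, trivially on the factor $\Q^N$. Choose a frame $Y$ over
$\Lambda\otimes\Q$ with $Y(1)=Z_0$. For all but finitely many $\ell$ the entries of $Y$ lie in $\Lambda_\ell$, and
then we put $\gamma_\ell=1$. For the other $\ell$, the claim and Proposition~\ref{prop:local} provide
$\gamma_\ell\in\Gamma(\Q_\ell)$ with $\gamma_\ell Y=Z_{(\ell)}$. Let $U_\ell\subset\Gamma(\Q_\ell)$ be the stabilizer
of the lattice $\Lambda_\ell^N$. The set $\prod_\ell U_\ell\gamma_\ell$ is open in $\Gamma(\mathbb A_f)$, so it
contains some $\gamma\in\Gamma(\Q)$. The entries of the frame $\gamma Y$ lie in $\Lambda\otimes\Q$ and in every
$\Lambda_\ell$, hence in $\Lambda$.
\end{proof}

\section{Topological curves and their signatures}

\subsection{Review of local invariants}\label{ss:local}
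Let $S$ be the topological type of a reduced plane curve singularity, with link $L_S\subset S^3$, Milnor number
$\mu_S$, delta invariant $\delta_S$, multiplicity $m_S$, and $r_S$ branches. Recall that $\mu_S=2\delta_S-r_S+1$.
Let $\Theta$ be the Seifert matrix of the Milnor fibre. The sign is chosen so that $\Theta=(-1)$ for a node.

\begin{definition}
For an element $\chi\ne0,1$ of a field, $\eta_S(\chi)$ is the corank of $\chi\Theta-\Theta^T$. For $x\in(0,1)$ and
$\omega=e^{2\pi ix}$ consider the hermitian matrix
\begin{equation}\label{eq:LT}
(1-\omega)\Theta+(1-\ol\omega)\Theta^T.
\end{equation}
We denote by $\sigma_S(x)$ its signature, by $\nu^+_S(x)$ the number of its non-negative eigenvalues, and by
$\nu^-_S(x)$ the number of its non-positive eigenvalues.
\end{definition}

The corank of \eqref{eq:LT} is $\eta_S(\omega)$, hence
\begin{equation}\label{eq:nu}
2\nu_S^\pm(x)=\mu_S+\eta_S(\omega)\pm\sigma_S(x).
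\end{equation}
If $\omega$ is not an eigenvalue of the monodromy, these numbers are read from the spectrum $\Sp_S\subset(0,2)$
by \cite[Corollary~4.15]{BN1}:
\begin{equation}\label{eq:sp}
\nu^-_S(x)=|\Sp_S\cap(x,x+1)|,\qquad \nu^+_S(x)=|\Sp_S\sm[x,x+1]|.
\end{equation}

We write $k_\chi$ for the rank one local system on which each oriented meridian acts by $\chi$.

\begin{lemma}\label{lem:eta}
We have $\dim H_2(S^3\sm L_S;k_\chi)=\eta_S(\chi)\le m_S-1$.
\end{lemma}
\begin{proof}
Transposition gives $\eta_S(\chi)=\eta_S(\chi^{-1})$. By the Wang sequence of the Milnor fibration, both $H_1$ and
$H_2$ have this dimension, and $H_0=0$. The link is the closure of a braid on $m_S$ strands, so its group has $m_S$
generators. Therefore $\dim H_1\le m_S-1$.
\end{proof}

\begin{example}\label{ex:Ak}
For the singularity $A_s$, the matrix $\Theta$ has $-1$ on the diagonal, $1$ just above it, and $0$ elsewhere.
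Thus $\eta(\chi)\le1$ over any field. For a node $\eta(\chi)=0$, and for a cusp $\eta(\chi)=0$ unless $\chi^6=1$.
The eigenvalues of \eqref{eq:LT} are
\[4\sin \pi x\,\Big(\cos\frac{j\pi}{s+1}-\sin\pi x\Big),\qquad j=1,\dots,s.\]
We obtain the following values.
\begin{itemize}
\item Node $A_1$: $\nu^-=1$ and $\nu^+=0$.
\item Cusp $A_2$: $\nu^-$ is $2$ on $[\frac16,\frac56]$ and $1$ elsewhere; $\nu^+$ is $0$ on $(\frac16,\frac56)$ and
$1$ elsewhere.
\item Tacnode $A_3$: $\nu^-$ is $3$ on $[\frac14,\frac34]$ and $2$ elsewhere; $\nu^+$ is $0$ on $(\frac14,\frac34)$ and
$1$ elsewhere.
\end{itemize}
\end{example}

\subsection{Topological curves}
Fix singularity types $S_1,\dots,S_r$. We abbreviate $\mu_{S_i}$ to $\mu_i$, and similarly for the other
invariants. We always assume that
\[g:=p_a-\sum_i\delta_i\ge0.\]
For $n\ge0$ set $X_n=\CP\#\,n(S^2\times S^2)$, and let $h\in H_2(X_n;\Z)$ be the class of a line.

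\begin{definition}\label{def:curve}
A \emph{topological curve} of degree $d$ with singularities $S_1,\dots,S_r$ is a subset $C\subset X_n$ for which
there are disjoint collared $4$-balls $B_1,\dots,B_r$ such that:
\begin{itemize}
\item $F=C\sm\bigcup\Int B_i$ is a compact, connected, oriented surface of genus $g$, properly and locally flatly
embedded in $X_n\sm\bigcup\Int B_i$;
\item $(B_i,B_i\cap C)$ is homeomorphic to the cone over $(S^3,L_i)$, preserving both orientations;
\item $[C]=dh$.
\end{itemize}
The curve is \emph{plane} if $n=0$, and \emph{simple} if $\pi_1(X_n\sm C)$ is abelian.
\end{definition}

Irreducible algebraic plane curves are topological plane curves. The surface $F$ has a normal bundle
\cite[Section~9.3]{FQ}. Removing from $X_n$ the open balls and an open tubular neighbourhood of $F$, we get a compact
manifold $V$, the \emph{exterior} of $C$. By duality $H_2(X_n,V;\Z)\cong H^2(C;\Z)\cong\Z$, so there is an exact sequence
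\begin{equation}\label{eq:exact}
H_2(V;\Z)\to H_2(X_n;\Z)\xrightarrow{\ \cdot\,dh\ }\Z\to H_1(V;\Z)\to0.
\end{equation}
Thus $H_1(V;\Z)$ is cyclic of order $d$, generated by a meridian, and each root $\chi$ defines a local system $k_\chi$
on $V$. The Euler characteristic of $V$ is
\begin{equation}\label{eq:euler}
e(V)=2n+3-\Big(2-2g-\sum_i(r_i-1)\Big)=2n+2p_a+1-\sum_i\mu_i.
\end{equation}

\subsection{The twisted intersection form}
Let us call a root $\chi$ \emph{admissible} for $C$ if either $C$ is simple, or $\chi\in\C$ has prime power order.
Clearly $\chi^{-1}$ is then admissible too.

\begin{lemma}\label{lem:vanish}
If $\chi$ is admissible, then $H_1(V;k_\chi)=0$ and $H^1(V;k_\chi)=0$.
\end{lemma}
\begin{proof}
It is enough to treat homology. If $C$ is simple, then $H_1(V;k_\chi)=H_1(\Z/d;k_\chi)$, and all the homology of $\Z/d$
with these coefficients vanishes. Suppose that $\chi\in\C$ has order a power of the prime $\ell$. Take a finite
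presentation of $\pi_1(V)$ with $s$ generators. Its Fox matrix evaluated at $\chi$ has entries in $\Z[\chi]$. Modulo the
prime ideal $(1-\chi)$ it presents $H_1(V;\F_\ell)=\F_\ell$. Hence its rank is at least $s-1$, which is the dimension of
the space of twisted $1$-cycles.
\end{proof}

\begin{proposition}\label{prop:form}
Let $\chi$ be admissible.
\begin{itemize}
\item[(a)] The intersection pairing of $H_2(V;k_\chi)$ with $H_2(V;k_{\chi^{-1}})$ has rank
\[2n+2p_a+1-\sum_i\big(\mu_i+\eta_i(\chi)\big).\]
\item[(b)] If $\chi=e^{2\pi ia/d}$ with $0<a<d$, then the hermitian intersection form on $H_2(V;\C_\chi)$ has indices of inertia
\begin{align*}
b^-&=n+p_a+a(d-a)-\sum_i\nu_i^-(a/d),\\
b^+&=n+p_a+1-a(d-a)-\sum_i\nu_i^+(a/d).
\end{align*}
\end{itemize}
\end{proposition}
\begin{proof}
(a) All coefficients are in $k_\chi$. The boundary $\p V$ is the union of the exteriors of the links $L_i$ and of a circle
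bundle over $F$. This bundle and its boundary tori are acyclic, since $\chi\ne1$. Hence $H^0(\p V)=0$, and
$\dim H_2(\p V)=\sum\eta_i(\chi)$ by Lemma~\ref{lem:eta}. By Lemma~\ref{lem:vanish} and duality,
\[H_3(V)\cong H^1(V,\p V)=0,\qquad H_3(V,\p V)\cong H^1(V)=0.\]
Therefore $\dim H_2(V)=e(V)$, and the kernel of $H_2(V)\to H_2(V,\p V)$ is $H_2(\p V)$. The rank of the pairing is
the rank of this map, and we conclude by \eqref{eq:euler}.

(b) Replace each cone $B_i\cap C$ by the Milnor fibre pushed into $B_i$. We get a closed locally flat surface $\widehat F$
in the class $dh$. The twisted signature of its exterior is the signature of an eigenspace of the $d$-fold cover of $X_n$
branched along $\widehat F$. By Rokhlin's formula \cite{Rok}, which holds for locally flat surfaces (see
\cite[Chapter~14B]{Wall} and \cite{LW1,LW2}), it equals
\[\sigma(X_n)-\frac{2a(d-a)}{d^2}\,[\widehat F]^2=1-2a(d-a).\]
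The exterior of the pushed-in fibre in $B_i$ has twisted signature $\sigma_i(a/d)$ by \cite{Vi}. It is glued to $V$
along a link exterior whose boundary is acyclic, so the signatures add. Thus
\[b^+-b^-=1-2a(d-a)-\sum_i\sigma_i(a/d).\]
The sum $b^++b^-$ is given by (a), and the formulae follow from \eqref{eq:nu}.
\end{proof}

\section{Stabilization and surgery}

\subsection{Stable existence}
We need the following case of \cite[Theorem~1.10]{COP}. Let $B_0\subset\CP$ be a $4$-ball, disjoint from the region where
the connected sums defining $X_n$ are taken.

\begin{proposition}[\cite{COP}]\label{prop:COP}
Let $K\subset\p B_0$ be a knot. Assume that $g>0$, or $d$ is even, or $d$ is odd and $\Arf(K)\equiv(d^2-1)/8\pmod2$.
Then for some $n$ the knot $K$ bounds a connected locally flat surface of genus $g$ in $X_n\sm\Int B_0$, which represents
$dh$ and whose complement has abelian fundamental group.
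\end{proposition}

\begin{corollary}\label{cor:stable}
Assume that $g>0$, or $d$ is even, or some $S_i$ is a node. Then some $X_n$ contains a simple topological curve of
degree $d$ with singularities $S_1,\dots,S_r$.
\end{corollary}
\begin{proof}
If $r=0$, take a smooth algebraic curve. Otherwise place the balls $B_i$, with their cones, in the interior of $B_0$.
Fuse each $L_i$ into a knot by $r_i-1$ bands, and join these knots by $r-1$ more bands to form their connected sum
$K\subset \p B_0$. The trace is a connected planar surface $P\subset B_0\sm\bigcup\Int B_i$. The complement of $P$ is built
from a collar of $\p B_0\sm K$ by attaching a $2$-handle for each band, and then $3$-handles. So its fundamental group is
a quotient of $\pi_1(\p B_0\sm K)$.

The link of a node can be fused both to the unknot and to the trefoil. Hence in the presence of a node we may prescribe
$\Arf(K)$, and Proposition~\ref{prop:COP} applies in all three cases. The union of the resulting surface with $P$ and the
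cones is a topological curve. It is simple by van Kampen's theorem.
\end{proof}

\subsection{The equivariant intersection form}
Let $C\subset X_n$ be simple, with $n\ge1$. Then $\pi_1(V)=\Z/d$, and $\pi_2(V)=H_2(V;\Lambda)$ is a finitely generated
$\Lambda$-module with a hermitian intersection form $\lambda$. Choose any generators $y_1,\dots,y_N$ and put
$A=(\lambda(y_i,y_j))$. Let $h^\perp\subset H_2(X_n;\Z)$ be the orthogonal complement of $h$. It is an even
lattice with Gram matrix $H$.

\begin{lemma}\label{lem:A}\
\begin{itemize}
\item[(a)] The matrix $A$ is even and satisfies {\rm (H1)}.
\item[(b)] For each root $\chi$, the rank of $A(\chi)$ and, if $\chi\in\C$, its indices of inertia are those of
Proposition~\ref{prop:form}.
\item[(c)] If $\lambda(y,y)=0$, then $y$ is represented by a framed immersed sphere with vanishing Wall self-intersection.
\end{itemize}
\end{lemma}
\begin{proof}
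Represent $y\in\pi_2(V)$ by a generically immersed sphere, with normal Euler number $\varepsilon$ and Wall self-intersection
represented by $w\in\Lambda$. Then
\[\lambda(y,y)=w+\ol w+\varepsilon.\]
The homology class of $y$ lies in $h^\perp$, so putting $t=1$ we see that $\varepsilon$ is even. Hence $A$ is even.
Moreover, by adding local kinks we can arrange that $\varepsilon=0$. The map $w\mapsto w+\ol w$ is injective on
$\Lambda/\{u-\ol u\}$, which gives (c).

By the Hopf exact sequence, the cokernel of $\pi_2(V)\to H_2(V;\Z)$ is $H_2(\Z/d;\Z)=0$. So by \eqref{eq:exact} the classes
of the $y_i$ generate $h^\perp$. Their Gram matrix is $A(1)$, and (H1) follows. In the same way
$\pi_2(V)\otimes_\Lambda k_\chi\to H_2(V;k_\chi)$ is onto, because $H_2(\Z/d;k_\chi)=0$. Thus $A(\chi)$ is the matrix of the
twisted pairing on spanning sets, which gives (b).
\end{proof}

\subsection{Destabilization}
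Recall the sphere embedding theorem, see \cite[Chapter~5]{FQ} and \cite[Chapter~20]{DET}. In a $4$-manifold with finite
fundamental group, consider framed immersed spheres $e_1,\dots,e_n$ whose equivariant intersections and self-intersections
vanish. Suppose that there are framed immersed spheres $f_1,\dots,f_n$ such that $(\lambda(e_i,f_j))$ is the identity matrix.
Then the $e_i$ are homotopic to disjoint, framed, locally flat embedded spheres.

\begin{proposition}\label{prop:destab}
If $A$ has a frame over $\Lambda$, then there is a simple topological plane curve with the same degree and
singularities as $C$.
\end{proposition}
\begin{proof}
The columns of the frame give classes $e_1,\dots,e_n,f_1,\dots,f_n\in\pi_2(V)$ with Gram matrix $H$.
By Lemma~\ref{lem:A}(c) and the sphere embedding theorem, the $e_i$ are represented by disjoint framed embedded spheres in the
interior of $V$. Let $X'$ be the result of surgery on $X_n$ along these spheres. It still contains $C$, together with its
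neighbourhood.

The classes $e_i,f_i$ span a unimodular sublattice of rank $2n$ in $h^\perp$, hence all of $h^\perp$. We may choose the
embedded spheres with geometrically dual immersed spheres in $V$ \cite[Chapter~20]{DET}. Then their meridians are
null-homotopic in the complement of the spheres, so the surgery changes neither $\pi_1(V)$ nor $\pi_1(X_n)$. Thus $X'$ is
simply connected, $\pi_1(X'\sm C)=\Z/d$, and $H_2(X';\Z)$ is generated by $h$, with $h^2=1$ and $[C]=dh$.

The Kirby--Siebenmann invariant of $X'$ vanishes, as $X'$ is bordant to the smooth manifold $X_n$. By Freedman's
classification \cite{Fr}, \cite[Section~10.1]{FQ}, there is an orientation preserving homeomorphism $X'\to\CP$ which takes $h$
to the class of a line. The image of $C$ is the required curve.
\end{proof}

\section{Plane curves with prescribed singularities}

\subsection{The spectral bound and its converse}
For $0<a<d$ consider the pair of inequalities
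\begin{equation}\label{eq:V}
\begin{split}
\sum_i\nu_i^-(a/d)&\le p_a+a(d-a),\\
\sum_i\nu_i^+(a/d)&\le p_a+1-a(d-a).
\end{split}
\end{equation}
The right hand sides count the spectral numbers of an ordinary $d$-fold point in $(\frac ad,\frac ad+1)$, respectively
outside $[\frac ad,\frac ad+1]$. So, in view of \eqref{eq:sp}, these are semicontinuity inequalities for the spectrum.
We can now state the main result. Its first part is the usual signature argument, and the new content is the second part.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $S_1,\dots,S_r$ be singularity types with $g=p_a-\sum\delta_i\ge0$.
\begin{itemize}
\item[(a)] If a topological plane curve of degree $d$ with these singularities exists, then \eqref{eq:V} holds whenever
$e^{2\pi ia/d}$ has prime power order. If the curve is simple, then \eqref{eq:V} holds for all $a$.
\item[(b)] Conversely, assume that \eqref{eq:V} holds for all $a$, and that
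\begin{equation}\label{eq:P}
\sum_i\big(\mu_i+\eta_i(\chi)\big)\le d(d-3)\quad\text{for every root $\chi$ in every field.}
\end{equation}
If $g=0$ and $d$ is odd, assume also that some $S_i$ is a node. Then there is a simple topological plane curve of degree $d$
with singularities $S_1,\dots,S_r$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (a) says that $b^\pm\ge0$ in Proposition~\ref{prop:form}(b) with $n=0$.

For (b), Corollary~\ref{cor:stable} provides a simple curve in some $X_n$, and we may suppose that $n\ge1$.
By Lemma~\ref{lem:A}(a) its matrix $A$ is even and satisfies (H1). By Lemma~\ref{lem:A}(b), the inequalities \eqref{eq:V} give (H2).
Since $2p_a-2=d(d-3)$, the inequality \eqref{eq:P} gives (H3). Theorem~\ref{thm:split} yields a frame, and
Proposition~\ref{prop:destab} yields the curve.
\end{proof}

\begin{remark}\label{rem:P}
Condition \eqref{eq:P} is almost necessary: by Proposition~\ref{prop:form}(a), a simple plane curve satisfies it with
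$d(d-3)+3$ on the right. It holds in each of the following situations.
\begin{itemize}
\item[(a)] The Pl\"ucker class $d(d-1)-\sum(\mu_i+m_i-1)$ is at least $2d$. This follows from Lemma~\ref{lem:eta}.
\item[(b)] We have $g>0$, and $d$ is coprime to a common multiple $M$ of the orders of all local monodromy eigenvalues.
Indeed, each $\det(t\Theta-\Theta^T)$ divides a power of $t^M-1$, so $\eta_i(\chi)=0$ for all roots. Moreover,
$\sum\mu_i\le2\sum\delta_i\le2p_a-2$.
\end{itemize}
\end{remark}

\subsection{The case of nodes and cusps}
Put
\[u=\lceil d/6\rceil\,\big(d-\lceil d/6\rceil\big),\qquad v=\lfloor d/6\rfloor\,\big(d-\lfloor d/6\rfloor\big).\]

\begin{theorem}\label{thm:cusps}
Assume that $d\ge39$, or that $d\ge5$ is coprime to $6$. A simple topological plane curve of degree $d$, with
$\delta$ nodes, $\kappa$ cusps and no other singularities, exists if and only if
\begin{equation}\label{eq:three}
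\delta+\kappa\le p_a,\qquad \delta+2\kappa\le p_a+u,\qquad \kappa\le p_a+1-v.
\end{equation}
If, in addition, $d$ is a prime power, the word `simple' can be omitted.
\end{theorem}
\begin{proof}
By Example~\ref{ex:Ak}, the system \eqref{eq:three} is equivalent to $g\ge0$ together with \eqref{eq:V} for all $a$.
So necessity is Theorem~\ref{thm:main}(a). For sufficiency we verify the remaining assumptions of part (b).

As $\lceil d/6\rceil\le(d+5)/6\le d/2$, we have
\[u\le\tfrac5{36}(d+5)(d-1).\]
This gives $u\le p_a-2$ for $d\ge7$, and for $d=5$ we have $u=4=p_a-2$. Hence $\delta+2\kappa\le2p_a-2$, that is,
$\delta+2g\ge2$. In particular there is a node if $g=0$.

If $d$ is coprime to $6$, all $\eta_i(\chi)$ vanish, so we have just proved \eqref{eq:P}. If $d\ge39$, then
$d^2-38d-11\ge0$, and the bound for $u$ gives $3u\le p_a-4$. The left hand side of \eqref{eq:P} is then at most
\[\delta+3\kappa\le\tfrac32(\delta+2\kappa)\le\tfrac32(p_a+u)\le2p_a-2.\qedhere\]
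\end{proof}

\begin{corollary}\label{cor:exact}
For $d\ge39$ the maximal number of cusps on a simple topological plane curve of degree $d$ is
$\lfloor(p_a+u)/2\rfloor$. If $d$ is a prime power, this is the maximum over all topological plane curves of degree $d$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}(a). Since $v\le u$ and $3u\le p_a-4$, we have
$(p_a+u)/2\le p_a-v-2$. Hence this number of cusps satisfies \eqref{eq:three} with $\delta=0$.
\end{proof}

\begin{example}
For even $d\ge6$, the Hirzebruch--Ivinskis inequality allows at most $d(5d-6)/16$ cusps on a cuspidal algebraic curve,
see \cite{GS}. For $d=32$ this is $308$. Here $p_a=465$, $u=156$ and $v=135$, so $(\delta,\kappa)=(0,309)$ satisfies
\eqref{eq:three}. It also satisfies \eqref{eq:P}, because $3\cdot309\le32\cdot29$. By Theorem~\ref{thm:main}(b) there is a
topological plane curve of degree $32$ with $309$ cusps.
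\end{example}

\begin{example}
For $d=13$ we have $p_a=66$, $u=30$ and $v=22$. By Theorem~\ref{thm:cusps} there is a topological plane curve of genus zero with
$36$ nodes and $30$ cusps. Its Pl\"ucker class would be $156-72-90=-6$. Thus even the positivity of the class is not a
topological restriction.
\end{example}

\subsection{Asymptotic results for arbitrary singularities}
Let $N_S(d)$ be the maximal number of singular points on a topological plane curve of degree $d$, all of whose
singularities have type $S$. Let $\rho(S)$ be the largest real number $\rho$ such that $\rho\,\delta_S\le\frac12$ and
\begin{align*}
\rho\cdot|\Sp_S\cap(x,x+1)|&\le\tfrac12+x(1-x),\\
\rho\cdot|\Sp_S\sm[x,x+1]|&\le\tfrac12-x(1-x)
\end{align*}
for all $x\in(0,1)$ for which $e^{2\pi ix}$ is not an eigenvalue of the monodromy.

\begin{theorem}\label{thm:density}
For every singularity type $S$ we have
\[\limsup_{d\to\infty}\frac{N_S(d)}{d^2}=\rho(S),\]
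and the ratio converges to $\rho(S)$ when $d$ runs over the primes.
\end{theorem}
\begin{proof}
Fix $x$ as above. The largest prime power $q$ dividing $d$ tends to infinity with $d$. So we can choose $a=a(d)$ with
$a/d\in\frac1q\Z$ and $a/d\to x$. For large $d$ we have $\nu_S^\pm(a/d)=\nu_S^\pm(x)$. By Theorem~\ref{thm:main}(a),
the inequalities \eqref{eq:V} hold for this $a$. Dividing them and the inequality $g\ge0$ by $d^2$, and using
\eqref{eq:sp}, we get $\limsup N_S(d)/d^2\le\rho(S)$.

Conversely, let $0<\rho<\rho(S)$, let $d$ be a large prime, and take $\lfloor\rho d^2\rfloor$ points of type $S$.
No $e^{2\pi ia/d}$ with $0<a<d$ is an eigenvalue of the monodromy. We have $p_a=d^2/2+O(d)$ and
$\frac12\pm x(1-x)\ge\frac14$. Hence for large $d$ we have $g>0$, and \eqref{eq:V} holds for all $a$ simultaneously.
Condition \eqref{eq:P} holds by Remark~\ref{rem:P}(b), so the curve exists by Theorem~\ref{thm:main}(b).
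\end{proof}

For cusps and tacnodes the restriction to prime degrees is not needed.

\begin{corollary}
We have
\[\lim_{d\to\infty}\frac{N_{A_2}(d)}{d^2}=\frac{23}{72},\qquad \lim_{d\to\infty}\frac{N_{A_3}(d)}{d^2}=\frac{11}{48}.\]
\end{corollary}
\begin{proof}
Example~\ref{ex:Ak} gives $\rho(A_2)=\frac12(\frac12+\frac5{36})=\frac{23}{72}$ and
$\rho(A_3)=\frac13(\frac12+\frac3{16})=\frac{11}{48}$. These are upper bounds by Theorem~\ref{thm:density}.
For cusps the lower bound is Corollary~\ref{cor:exact}. For $\tau$ tacnodes, the assumptions of
Theorem~\ref{thm:main}(b) follow from
\[2\tau<p_a,\qquad 3\tau\le p_a+\tfrac3{16}d^2,\qquad \tau\le p_a-\tfrac3{16}d^2,\qquad 4\tau\le d(d-3).\]
If $\rho<\frac{11}{48}$ and $\tau=\lfloor\rho d^2\rfloor$, these hold for all large $d$.
\end{proof}

\begin{remark}
For algebraic curves the corresponding coefficient is at most $\frac{125+\sqrt{73}}{432}<\frac{23}{72}$ for cusps
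\cite{Lan}. For tacnodes, in even degree, it is at most $\frac29<\frac{11}{48}$ by the Hirzebruch--Ivinskis inequality.
So both BMY bounds fail for topological curves by an amount quadratic in $d$. Proposition~\ref{prop:destab} relies on
Freedman's theory, and we do not know whether any curve violating these bounds can be made smooth outside its singular points.
\end{remark}

\end{document}
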